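# Bounds on $\mathcal B(X(3872)\to\pi^+\pi^-\chi_{c1})$ from the decay $X(3872)\to\pi^0\chi_{c1}$ and the ratio of the two dipion modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charmed-meson loop amplitudes for $X(3872)\to\pi^+\pi^-\chi_{c1}$ and $X(3872)\to\pi^0\chi_{c1}$ are shown to be values of one function at different energies. The relation includes rescattering of the charmed mesons to all orders and allows any $c\bar c$ admixture in the $X(3872)$. The couplings of the $X(3872)$ and $\chi_{c1}$ to charmed mesons cancel in the ratio $\mathcal K=\mathcal B(\pi^+\pi^-\chi_{c1})/\mathcal B(\pi^0\chi_{c1})$. For an attractive, spin-independent isovector force and nodeless vertices, we obtain $0.003<\mathcal K<0.06$. With one further convexity condition, the measured isospin violation in $X(3872)\to J/\psi\rho^0$ narrows this to $\mathcal K=(1.3\text{–}2.1)\times10^{-2}$. The ratio of the $\pi^+\pi^-\chi_{c1}$ and $\pi^0\pi^0\chi_{c1}$ rates is not fixed by kinematics: in a zero-range model, isovector rescattering lowers it from 1.1 to about 0.7.

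## I. INTRODUCTION

The pionic transitions from the $X(3872)$ to the $\chi_{cJ}$ states have long been regarded as a probe of its structure [1]. The data on the $\chi_{c1}$ channels are

$$
\frac{\mathcal B(X\to\pi^0\chi_{c1})}{\mathcal B(X\to\pi^+\pi^-J/\psi)}=\begin{cases}0.88^{+0.33}_{-0.27}\pm0.10&[2],\\ 0.3\pm0.2\pm0.1&[3],\end{cases}\qquad
\frac{\mathcal B(X\to\pi^+\pi^-\chi_{c1})}{\mathcal B(X\to\pi^+\pi^-J/\psi)}<0.18\quad[4]. \tag{1}
$$

The first value corresponds to $\mathcal B(X\to\pi^0\chi_{c1})\approx3.8\%$. Reference [3] sets an upper limit of the same size at 90% credibility.

The predictions for the dipion modes are widely scattered. Fleming and Mehen [5] treated a purely neutral molecule and normalized its rates to $X\to\pi^0\chi_{c1}$. They found $2.9\times10^{-3}$ for $\pi^0\pi^0\chi_{c1}$ and $O(10^{-3})$ for $\pi^+\pi^-\chi_{c1}$. Achasov and Shestakov [6] used triangle loops with a $D\bar D$ intermediate state and obtained

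$$
\mathcal B(X\to\pi\pi\chi_{c1})\approx(0.8\text{–}1.7)\times10^{-4},\qquad
\mathcal R=\frac{\mathcal B(X\to\pi^+\pi^-\chi_{c1})}{\mathcal B(X\to\pi^0\pi^0\chi_{c1})}\approx1.1 . \tag{2}
$$

Box diagrams were considered in Ref. [7] and, most completely, by Wu *et al.* [8]. Depending on the mixing angle between the neutral and charged components, the latter find

$$
\mathcal B(X\to\pi^+\pi^-\chi_{c1})=\left(0.57^{+2.80}_{-0.51}\ \text{to}\ 3.02^{+14.8}_{-2.53}\right)\times10^{-3},\qquad \mathcal R\approx1.0\text{–}1.3 . \tag{3}
$$

With its errors, this range spans a factor of 300, mainly because the $\chi_{c1}D\bar D^*$ coupling is poorly known.

Neither Eq. (2) nor Eq. (3) includes a force between the charmed mesons after the first pion is emitted. That pair is an isovector, and the isovector force is known to matter. The measured ratio $R_X=|g_{XJ/\psi\rho}/g_{XJ/\psi\omega}|=0.26\pm0.03$ [9] points to an attraction strong enough to produce a nearby virtual state $W_{c1}$ [10,11].

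The present work includes this force and removes the unknown couplings in the same step. The decay $X\to\pi^0\chi_{c1}$ is driven by the mass differences of the charmed mesons [12]. The mass-difference operator takes the isoscalar pair into the isovector channel just as pion emission does. Both decays therefore measure the same Green function, and its convexity bounds their ratio. To our knowledge, this relation and the resulting bounds are new.

Section II gives the kinematics. Section III sums the loops and derives inequalities for the amplitude. Section IV converts them into bounds on the rate and treats the $\pi^0\pi^0$ mode. Section V contains the conclusions.

## II. KINEMATICS OF THE $X(3872)\to\pi\pi\chi_{c1}$ DECAYS

We take $m_X=3871.64$ MeV and $m_\chi=3510.67$ MeV [13]. The $X$ then lies $\epsilon=0.05$ MeV below the $D^0\bar D^{*0}$ threshold, and the $D^+D^{*-}$ threshold is higher by $\delta=8.23$ MeV. Relative to the mean of these thresholds, the $X$ and $\chi_{c1}$ are bound by

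$$
\omega_0=\epsilon+\delta/2=4.17\ \text{MeV},\qquad \omega_\chi=365.1\ \text{MeV}.
$$

In $X\to\pi^+\pi^-\chi_{c1}$ the pions have momenta $\vec p_{1,2}$ and energies $E_{1,2}=\bar E\mp y$, with $|y|\le Y$. We replace the $\chi_{c1}$ recoil energy by its angular average at $y=0$, which changes the rate by about 1% or less. This gives $\bar E=178.71$ MeV and $Y=39.14$ MeV.

After the emission of one pion with energy $E$ and momentum $p$, the remaining system lies below the $D^0D^-$ threshold by

$$
\omega(E)=E-137.14\ \text{MeV}+\frac{p^2}{7469\ \text{MeV}}\ \ge\ 2.4\ \text{MeV}. \tag{4}
$$

It lies below the $D\bar D^*$ and $D^*\bar D^*$ thresholds by $\omega+\Delta$ and $\omega+2\Delta$, where $\Delta=141.3$ MeV. Thus all intermediate channels are closed in the charged mode.

With nonrelativistic normalization of the heavy states, the widths are

$$
\Gamma_{\pi^0\chi}=\frac{p_0}{2\pi}\frac{E_\chi}{m_X}\langle|\mathcal M_1|^2\rangle,\qquad
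\Gamma_{\pi^+\pi^-\chi}=\frac{1}{8\pi^3(1+\bar E/m_\chi)}\int_{-Y}^{Y}dy\,p_1p_2\,\langle|\mathcal M_c|^2\rangle . \tag{5}
$$

Here $p_0=319.1$ MeV and $E_\chi/m_X=0.9105$. The brackets denote the sum over the $\chi_{c1}$ polarizations $\vec e\,'$ and the average over the $X$ polarizations $\vec e$ and the pion directions.

## III. HADRONIC LOOP DIAGRAMS WITH RESCATTERING

The mechanism considered is specified by three assumptions.

1. The charmed mesons are nonrelativistic and in a relative $S$ wave. Their forces conserve isospin, which is broken by the meson masses. The isoscalar pair may mix with any number of compact $c\bar c$ levels. Widths are neglected.
2. Pions are emitted one at a time by the charmed mesons, as in Refs. [6–8].
3. The isovector Hamiltonian $H_1=\vec l^{\,2}/2\mu+v_1$, counted from the relevant threshold, is the same in the $D\bar D$, $D\bar D^*$ and $D^*\bar D^*$ channels.

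For the $1^{++}$ and $2^{++}$ states, the third assumption follows from heavy-quark spin symmetry. For $0^{++}$, it requires the force to be independent of the light-quark spins. Its effect is examined in Sec. IV. The box diagrams correspond to $v_1=0$.

Let $G(\omega)=(H_1+\omega)^{-1}$, and let $X_0$ and $X_1$ be the isoscalar and isovector meson-pair components of the $X$. The mass difference adds $-(\delta/2)\tau$ to the Hamiltonian, where $\tau=+1$ for the neutral pair and $-1$ for the charged pair. Since $\tau$ interchanges the two isospins, the Schrödinger equation reads

$$
(H_1+\omega_0)X_1=\tfrac{\delta}{2}X_0,\qquad (H_1+\omega_0)X_0=\tfrac{\delta}{2}X_1+W. \tag{6}
$$

The short-range source $W$ consists of $(v_1-v_0)X_0$, with $v_0$ the isoscalar potential, and the transitions from the $c\bar c$ levels. The sum and difference of these equations give

$$
X_0+X_1=G(\epsilon)W,\qquad X_0-X_1=G(\epsilon+\delta)W . \tag{7}
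$$

Similarly, if $w$ is the isoscalar pair component of the $\chi_{c1}$, its isovector component is $w_1=(\delta/2)G(\omega_\chi)w$. We define

$$
F(\omega)=\langle w|G(\omega)|X_0\rangle . \tag{8}
$$

The leading chiral operator for emitting a pion $\pi^a$ is $h\,\vec p\cdot(\vec\sigma_1\tau_1^a-\vec\sigma_2\tau_2^a)$. It acts on the two light constituents, with the antimesons arranged in a $G$-conjugate doublet. The width $\Gamma(D^{*+}\to D^0\pi^+)=56.5$ keV [13] fixes $h^2=9.41\times10^{-6}\ \text{MeV}^{-2}$. Between isospins 0 and 1 the operator reduces to $2h\,(\vec p\cdot\vec S)\,\tau_1^a$, where $\vec S$ is the total light spin.

We omit the recoil factors $e^{\pm i\vec p\cdot\vec r/2}$. For pointlike vertices they multiply the loops by $t^{-1}\arctan t$ with $t\lesssim0.2$, an effect of at most 3% on the rates. The exception is the $D^0\bar D^0$ threshold in the neutral mode, where recoil is restored below.

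In a $1^{++}$ pair, the heavy and light spins both equal 1 [14]. Within such states $\vec S$ acts as half the total spin. The one-pion amplitude is therefore proportional to $\langle w|X_1\rangle+\langle w_1|X_0\rangle$, and Eq. (6) gives, up to a phase,

$$
\mathcal M_1=h\,\vec p\cdot(\vec e\times\vec e\,')\,N(1+\eta),\qquad N=\frac\delta2F(\omega_0),\qquad \eta=\frac{F(\omega_\chi)}{F(\omega_0)} . \tag{9}
$$

No expansion in $\delta$ has been made.

In the $\pi^+\pi^-$ mode, $G$ parity forbids the transitions $X_1\to w$ and $X_0\to w_1$. The transition $X_1\to w_1$ is doubly suppressed, below 1%, and we drop it. What remains is $X_0\to w$ through an isovector pair, and its spatial factor is again $F$.

To find the spin factor, write the $1^{++}$ state as the matrix $T_{jk}=\varepsilon_{ijk}e_i/\sqrt2$, with light index $j$ and heavy index $k$. Then

$$
(\vec p\cdot\vec S\,T)_{jk}=-\frac{i}{\sqrt2}\,(e_jp_k-\delta_{jk}\,\vec e\cdot\vec p\,).
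$$

The trace, antisymmetric and symmetric traceless parts of this matrix have spins $J=0,1,2$. Their contributions to $\langle e'|(\vec p_2\cdot\vec S)(\vec p_1\cdot\vec S)|e\rangle$ are

$$
\tfrac23\,O_{12},\qquad \tfrac14(O_s-O_{21}),\qquad \tfrac14(O_s+O_{21})-\tfrac16\,O_{12}, \tag{10}
$$

where $O_{ij}=(\vec e\cdot\vec p_i)(\vec e\,'\cdot\vec p_j)$ and $O_s=(\vec e\cdot\vec e\,')(\vec p_1\cdot\vec p_2)$. The $J=1$ state is $D\bar D^*$, and the $J=2$ state is $D^*\bar D^*$. The $J=0$ state is $D\bar D$ with weight $3/4$ and $D^*\bar D^*$ with weight $1/4$ [5].

Adding the two orders of emission, we obtain

$$
\mathcal M_c=h^2N\left[(2P_1+V_2-U_2)O_{12}+(2P_2+V_1-U_1)O_{21}+(U_1+U_2+V_1+V_2)O_s\right], \tag{11}
$$

$$
P_i=f(\omega_i),\qquad U_i=f(\omega_i+\Delta),\qquad V_i=f(\omega_i+2\Delta),\qquad f(\omega)=F(\omega)/N ,
$$

where $\omega_i=\omega(E_i)$ and $\eta=(\delta/2)f(\omega_\chi)$. The constant $N$ contains the $X$ and $\chi_{c1}$ couplings and is the same in Eqs. (9) and (11). Only the shape $f$, normalized by $f(\omega_0)=2/\delta$, remains to be determined.

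To constrain it, introduce $\mathcal G(b)=\langle w|G(\omega)|W\rangle$ as a function of $b=\sqrt{2\mu\omega}$. Let $\mathcal G_n$ and $\mathcal G_c$ be its values at $\gamma_n=\sqrt{2\mu\epsilon}$ and $\gamma_c=\sqrt{2\mu(\epsilon+\delta)}$. Equation (7) and the identity $G(\omega)G(\omega')=[G(\omega')-G(\omega)]/(\omega-\omega')$ give

$$
f(\omega)=\frac1{\omega-\epsilon}+(s-1)A(\omega),\qquad A(\omega)=\frac1{\omega-\epsilon}+\frac1{\omega-\epsilon-\delta}, \tag{12}
$$

$$
s=\frac{\mathcal G_n-\mathcal G(b)}{\mathcal G_n-\mathcal G_c}.
$$

We regard $s$ as a function of

$$
x=\frac{b-\gamma_n}{\gamma_c-\gamma_n}=\frac{\sqrt\omega-\sqrt\epsilon}{\sqrt{\epsilon+\delta}-\sqrt\epsilon},
$$

so that $s(0)=0$ and $s(1)=1$. For $\omega>\omega_0$, the factor $A$ has the sign of $x-1$. The isovector admixture seen by the $\chi_{c1}$ is

$$
\varrho=\frac{\langle w|X_1\rangle}{\langle w|X_0\rangle}=\frac{1-\xi}{1+\xi},\qquad \xi=\frac{\mathcal G_c}{\mathcal G_n}. \tag{13}
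$$

The inequalities below rest on the following condition.

**(a)** The potential $v_1(r)\le0$ has no bound state, and $w(r)\ge0$, $W(r)\ge0$. Zero-range limits are allowed.

Pointlike and monopole vertices satisfy the sign requirements. A vertex with a node would not, although Eqs. (9)–(13) would remain valid.

In the absence of a bound state, the Born series for $G$ converges for $b>0$. Each of its terms is an integral of nonnegative factors $w$, $|v_1|$ and $W$ times a product of free propagators $(\mu/2\pi)e^{-br}/r$. Collecting the terms by total path length $L$, we have

$$
\mathcal G(b)=\int_0^\infty e^{-bL}\,d\nu(L),\qquad d\nu\ge0 . \tag{14}
$$

Hence $\mathcal G$ is decreasing and convex, so $s$ is increasing and concave. It follows that $1\le s\le x$ for $x\ge1$, with both inequalities reversed for $0\le x\le1$. Because $A$ changes sign at the same point,

$$
f\big|_{s=1}\le f\le f\big|_{s=x}\qquad(\omega\ge\omega_0). \tag{15}
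$$

The lower limit, $1/(\omega-\epsilon)$, is reached for a purely neutral molecule, $\varrho=1$. It is the energy denominator used in Ref. [5].

Tighter limits hold when $\varrho$ is known. By Eq. (14) and the Cauchy–Schwarz inequality, $\ln\mathcal G$ is convex. Therefore $\mathcal G\ge\mathcal G_n\xi^x$ for $x\ge1$. For a limit in the other direction we need a second condition.

**(b)** The function $1/\mathcal G(b)$ is convex.

This is an additional hypothesis, satisfied by the usual models. A zero-range force with a virtual state at $b=-\lambda$ has $G W\propto e^{-br}/[r(b+\lambda)]$. A $\chi_{c1}$ component with binding momentum $\kappa$ and a monopole form factor of scale $\Lambda$ then gives $1/\mathcal G\propto(b+\lambda)(b+\kappa)(b+\Lambda)$. This is convex, and it remains so when any of the factors is removed.

Under (b), $1/\mathcal G$ lies above the line through its values at $x=0$ and $x=1$ whenever $x\ge1$. Both convexity inequalities reverse for $0\le x\le1$, together with the sign of $A$. We conclude that

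$$
f^-\le f\le f^+\quad(\omega\ge\omega_0),\qquad s^-=\frac{x}{\xi+(1-\xi)x},\qquad s^+=\frac{1-\xi^x}{1-\xi}, \tag{16}
$$

where $f^\pm$ is Eq. (12) with $s=s^\pm$.

Neither limit can be improved under these conditions. The first is attained for $\mathcal G\propto1/(b+\lambda)$. The second is attained for $v_1=0$, a pointlike $W$, and $w$ concentrated at a single radius.

## IV. ESTIMATES OF $\mathcal B(X(3872)\to\pi\pi\chi_{c1})$

Squaring Eq. (11) and averaging over angles gives $\langle|\mathcal M_c|^2\rangle=\frac49h^4N^2p_1^2p_2^2\,\Psi$, where

$$
\begin{aligned}
\Psi={}&3(P_1^2+P_2^2)+2P_1P_2+2(P_1Z_1+P_2Z_2)+U_1^2+U_2^2+U_1U_2\\
&+2(V_1^2+V_2^2)+3V_1V_2+U_1V_2+U_2V_1 ,
\end{aligned} \tag{17}
$$

with $Z_1=V_1+2V_2-U_2$ and $Z_2=V_2+2V_1-U_1$. Since $\langle|\mathcal M_1|^2\rangle=\frac23h^2p_0^2N^2(1+\eta)^2$, Eq. (5) yields

$$
\mathcal K\equiv\frac{\mathcal B(X\to\pi^+\pi^-\chi_{c1})}{\mathcal B(X\to\pi^0\chi_{c1})}=\frac{I}{(1+\eta)^2},\qquad
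I=\frac{h^2}{6\pi^2p_0^3\,j}\int_{-Y}^{Y}dy\,p_1^3p_2^3\,\Psi , \tag{18}
$$

where $j=(E_\chi/m_X)(1+\bar E/m_\chi)=0.957$.

The integral is simple enough to evaluate by hand. We put $y=Y\cos\theta$ and apply the trapezoidal rule with step $\pi/8$. By symmetry, $I=\sum_{k=1}^4c_k\Psi_k$, with the entries shown in Table I.

The accuracy can be tested on the most singular case, $s=1$. Its leading term has the form

$$
\int_0^\pi\frac{\sin^4\theta\,d\theta}{(a-\cos\theta)^2}=\pi\left(3a^2-\tfrac32-3a\sqrt{a^2-1}\right),\qquad a\approx1.06 .
$$

The rule gives 2.387, while the exact value is 2.365.

**TABLE I.** Evaluation of Eq. (18). The values of $\Psi$ are in units of $10^{-3}\ \text{MeV}^{-2}$. The columns $\Psi^\pm$, defined in the text, refer to $\varrho=0.26$.

| $k$ | $\omega_1,\ \omega_2$ (MeV) | $c_k$ (MeV$^2$) | $\Psi(s=1)$ | $\Psi^-$ | $\Psi^+$ | $\Psi(s=x)$ |
|---|---|---|---|---|---|---|
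| 1 | 5.52, 81.30 | 0.00639 | 107.1 | 148.6 | 167.4 | 251.9 |
| 2 | 14.34, 72.35 | 0.0750 | 18.09 | 52.4 | 72.5 | 160.5 |
| 3 | 27.57, 58.96 | 0.2205 | 6.66 | 28.4 | 44.3 | 128.0 |
| 4 | 43.24, 43.24 | 0.1518 | 4.83 | 23.3 | 37.7 | 119.5 |
| $10^3I$ | | | 4.24 | 14.7 | 22.0 | 60.0 |
| $\eta$ | | | 0.011 | 0.035 | 0.042 | 0.151 |

Let us first use condition (a) alone. The polynomial (17) has positive coefficients in $P_i$, $U_i$, $V_i$ and $Z_i$, and all of these are positive at $s=1$. The variables $P_i$, $U_i$ and $V_i$ obey Eq. (15), so only $Z_i$ needs checking.

Both differences in Eq. (15) have the form $D(x)A$, with $D=s-1$ or $D=x-s$. For $x\ge1$, either $D$ is nonnegative and nondecreasing. The arguments of $V_i$ exceed those of $U_i$ everywhere in the decay region. Moreover, $A>5.4\ \text{GeV}^{-1}$ for $V_i$ and $A<14.4\ \text{GeV}^{-1}$ for $U_i$. As $3\times5.4>14.4$, the increments of $Z_i$ are nonnegative. Thus $\Psi$ lies between its values at $s=1$ and $s=x$.

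In the narrow strip $\omega_i<\omega_0$, the two limits on $P_i$ are interchanged. This strip carries less than 3% of the smallest integral in Table I and a negligible part of the largest. Discarding it in the lower bound, and taking the least favorable $\eta$ at each end, we find

$$
3\times10^{-3}<\mathcal K<6\times10^{-2}. \tag{19}
$$

This holds for any compositeness of the $X$, any isovector admixture, and any form factors allowed by (a).

Now fix $\varrho$ and use Eq. (16). We define $\Psi^\pm$ by inserting $f^\pm$ into Eq. (17), except that the negative terms $-U_i$ inside $Z_{1,2}$ are evaluated with $f^\mp$. The resulting $Z_i$ are positive, so $\Psi^-\le\Psi\le\Psi^+$. For example, at $k=4$ and $\varrho=0.26$,

$$
(P,U,V)^-=(50.1,\ 15.3,\ 9.29)\ \text{GeV}^{-1},\qquad (P,U,V)^+=(61.7,\ 19.4,\ 11.5)\ \text{GeV}^{-1}.
$$

The strip $\omega_i<\omega_0$ is immaterial at the accuracy quoted. Therefore

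$$
\frac{I^-}{(1+\eta^+)^2}\le\mathcal K\le\frac{I^+}{(1+\eta^-)^2},
$$

with the values given in Table II.

**TABLE II.** Bounds on $10^2\mathcal K$ at fixed $\varrho$. The two bounds merge at $\varrho\to0$ and $\varrho\to1$.

| $\varrho$ | $\to0$ | 0.20 | 0.26 | 1/3 | $\to1$ |
|---|---|---|---|---|---|
| Lower bound | 4.5 | 1.6 | 1.3 | 1.1 | 0.41 |
| Upper bound | 4.5 | 2.5 | 2.1 | 1.7 | 0.41 |

The ratio $R_X$ measures the isovector admixture at short distances, up to Okubo-Zweig-Iizuka-suppressed corrections of about 10% [11]. It equals $\varrho$ if the transitions to $J/\psi$ and $\chi_{c1}$ probe the same distances. With $\varrho=0.26$ we arrive at the main numerical result,

$$
\mathcal K=(1.3\text{–}2.1)\times10^{-2}. \tag{20}
$$

The columns $\varrho=0.20$ and $1/3$ allow for the error in this identification and widen the range to $(1.1\text{–}2.5)\times10^{-2}$. Varying $\epsilon$ between 0 and 0.16 MeV [15] moves the result by about 5%.

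For $\mathcal B(X\to\pi^0\chi_{c1})=3.8\%$, Eq. (20) gives

$$
\mathcal B(X\to\pi^+\pi^-\chi_{c1})=(5\text{–}8)\times10^{-4}. \tag{21}
$$

This is three to nine times the estimate of Ref. [6]. It scales in proportion to the one-pion branching fraction, which is still poorly measured. Combining Eq. (19) with the limit of Ref. [3] gives $\mathcal B(X\to\pi^+\pi^-\chi_{c1})<2.3\times10^{-3}$ for every $\varrho$. Within the present assumptions, this excludes the upper part of Eq. (3), including its central values near $3\times10^{-3}$.

Two departures from the assumptions can be quantified.

The first concerns the $D\bar D$ force. Heavy-quark symmetry makes it the mean of the isovector forces in the $1^{++}$ and $1^{+-}$ channels [16]. These contain the $W_{c1}$ and the $Z_c(3900)$, which makes assumption 3 plausible but does not establish it. In the zero-range model $s=s^-$, with $2\mu=1935$ MeV, the value $\varrho=0.26$ corresponds to $\lambda=(\xi\gamma_c-\gamma_n)/(1-\xi)=156$ MeV. A different parameter $\lambda_P$ in the $D\bar D$ channel multiplies $P_i$ by $(b_i+\lambda)/(b_i+\lambda_P)$, where $b_i=\sqrt{2\mu\omega_i}$. The same quadrature shows that $\mathcal K$ is multiplied by 1.5 for $\lambda_P=\lambda/2$ and by 0.55 for $\lambda_P=2\lambda$. Applied to Eq. (20), these factors give the estimate $\mathcal K\approx(0.7\text{–}3)\times10^{-2}$.

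The second is direct, spin-independent emission of the pion pair, such as the leading gluonic transition of Ref. [1]. Its amplitude is proportional to $\vec e\cdot\vec e\,'$, so it interferes only with the trace part of Eq. (11). That part contributes

$$
\tfrac13\Big[\sum_i(P_i+U_i+2V_i)\Big]^2
$$

to $\Psi$, or 34–35% of $I$ for $f=f^\mp$ at $\varrho=0.26$. Direct emission of any strength can therefore remove only about one third of the rate, although it can increase the rate. Rescattering of the two pions is not included.

We turn to $X\to\pi^0\pi^0\chi_{c1}$. Here the $D^0\bar D^0$ channel opens inside the decay region and produces the narrow peak found in Ref. [6]. The $D^0\bar D^0$ and $D^+D^-$ thresholds differ by 9.64 MeV, so the isoscalar $D\bar D$ force also enters, as it does in $X\to D^0\bar D^0\pi^0$ [17]. We treat this mode in the zero-range model only.

After the first emission, the neutral and charged channels have the sources $e^{-\gamma_nr}/r$ and $-\xi e^{-\gamma_cr}/r$. Put $b_{n,c}^2=2\mu(\omega\mp4.82\ \text{MeV})$, with $b_n=-i|b_n|$ above threshold. The free Green functions turn these sources into waves whose values at the origin are $2\mu J_n$ and $-2\mu\xi J_c$, where

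$$
J_n=\frac1q\arctan\frac{q}{b_n+\gamma_n},\qquad J_c=\frac1{b_c+\gamma_c},\qquad q=\frac p2 .
$$

The recoil momentum $q$ is kept in $J_n$, where it generates the triangle singularity.

We add the waves $C_{n,c}\,e^{-b_{n,c}r}/r$ and require the isovector and isoscalar combinations to behave as $1/r+\lambda$ and $1/r+\lambda_0$ at small $r$. With $C_{0,1}=(C_n\pm C_c)/2$, $\bar b=(b_n+b_c)/2$ and $d=(b_c-b_n)/2$, these conditions read

$$
(\bar b+\lambda)C_1-dC_0=\mu(J_n+\xi J_c),\qquad (\bar b+\lambda_0)C_0-dC_1=\mu(J_n-\xi J_c).
$$

The second emission selects $C_1$. In the normalization of Eq. (11), $P=2C_1/(1-\xi)$, that is,

$$
P=\frac{2\mu}{1-\xi}\,\frac{(J_n+\xi J_c)(\bar b+\lambda_0)+d\,(J_n-\xi J_c)}{(\bar b+\lambda)(\bar b+\lambda_0)-d^2}. \tag{22}
$$

Without threshold splitting and recoil, this reduces to $f^-$. The splitting can be neglected in $U$ and $V$.

The neutral rate follows from Eq. (18) with $\bar E=178.54$ MeV, $Y=43.56$ MeV, and a factor $1/2$ for identical pions. Products in Eq. (17) become real parts of Hermitian products. Table III lists the integrand when the isoscalar force is absent, $\lambda_0\to\infty$.

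**TABLE III.** The integrand $10^3\,dI_{00}/du$ for $\varrho=0.26$ and $\lambda_0\to\infty$. The variable $u=\pm|\omega_1-4.82\ \text{MeV}|^{1/2}$, in MeV$^{1/2}$, refers to the softer pion. The $D^0\bar D^0$ channel is open for $u<0$. The integrand vanishes at $u=0$ and at the endpoint $u=-2.64$.

| $\lvert u\rvert$ | 0.25 | 0.5 | 0.75 | 1 | 1.5 | 2 | 3 | 4 | 5 | 6.2 |
|---|---|---|---|---|---|---|---|---|---|---|
| $u>0$ | 1.89 | 2.16 | | 2.02 | | 1.97 | 2.26 | 2.68 | 3.18 | 3.83 |
| $u<0$ | 3.71 | 5.46 | 3.73 | 2.45 | 1.16 | 0.47 | | | | |

The closed and open regions contribute about $15.5\times10^{-3}$ and $5.0\times10^{-3}$. In the same model the charged mode has $I=15.1\times10^{-3}$. Hence

$$
\mathcal R\approx0.7 . \tag{23}
$$

As a check, we switch off the isovector force as well, taking $\lambda\to\infty$ and $\xi\to1$, and keep only the $D\bar D$ term. The two integrals become approximately $38\times10^{-3}$ and $35\times10^{-3}$. This gives $\mathcal R\approx1.1$, in agreement with Eq. (2). The decrease to Eq. (23) occurs because rescattering enhances the $D^0\bar D^0$ threshold region, which the charged mode cannot reach.

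In the closed region $d>0$ and $J_n>\xi J_c$. Equation (22) therefore grows when isoscalar attraction is added, as long as no $D\bar D$ bound state forms. The closed region alone then gives $\mathcal R\lesssim1$ for the parameters used here. Unlike $\mathcal K$, these values of $\mathcal R$ are sensitive to $\epsilon$ and to the neglected widths. They are model estimates rather than general bounds.

## V. CONCLUSION

In the charmed-meson loop mechanism, the decays $X(3872)\to\pi^+\pi^-\chi_{c1}$ and $X(3872)\to\pi^0\chi_{c1}$ are governed by a single isovector Green function. The couplings that dominate the uncertainty of earlier absolute estimates cancel in their ratio, and the rescattering omitted there is summed to all orders.

Under assumptions 1–3 and condition (a), the ratio lies between 0.003 and 0.06. With condition (b) and $\varrho=R_X=0.26$, it lies between 0.013 and 0.021. These bounds follow from the stated hadronic model and not from QCD alone. The isovector $D\bar D$ scattering length is the largest uncertainty that we have quantified. Changing it by a factor of two changes the rate by less than a factor of two.

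With the normalization of Ref. [2], Eq. (20) places the $\pi^+\pi^-\chi_{c1}$ rate at 1–2% of the $\pi^+\pi^-J/\psi$ rate, about an order of magnitude below the present limit. A measured $\mathcal K$ above 0.06 would require direct dipion emission or a failure of another stated assumption. The ratio $\mathcal R$ carries separate information: its departure from 1.1 probes the $D\bar D$ interaction at threshold.
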